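\documentclass[10pt]{amsart}
\usepackage{amssymb, amsfonts}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Emp}[Thm]{}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gm}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\dt}{\delta}
\newcommand{\wh}{\widehat}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title{Index groups of simple $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

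\begin{abstract}
In this note we show that every countable group is the group of
connected components of the unitary group of a simple, separable,
stably finite unital $C^*$-algebra with $K_1=0$. Moreover, arbitrary
countable modules over this group can be embedded into the higher
homotopy groups of the unitary group.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

The group of connected components of the invertible group of a unital
Banach algebra is called its index group. For a $C^*$-algebra $A$ it
equals $U(A)/U_0(A)$, and it is the first of the nonstable $K$-groups
$\pi_mU(A)$ studied in \cite{Ri,Th}. Finite and non-abelian examples
were given by Yuen \cite{Yu} and Paulsen \cite{Pa}, and Schr\"oder's
survey \cite{Sc} records the open problem of determining which groups
occur.

For simple $C^*$-algebras this group is much harder to control. It
coincides with the abelian group $K_1(A)$ when $A$ has stable rank one
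\cite{Ri}, is purely infinite \cite{Cu}, or absorbs the Jiang--Su
algebra \cite{Ji}. Villadsen \cite{Vi} found a simple algebra for which
the map $U(A)/U_0(A)\to K_1(A)$ is not surjective. Whether this map is
always injective for simple $A$ remained open until the recent
counterexample of Toms \cite{To} (see also \cite{PI} for properly
infinite algebras). Toms's algebra is an AH algebra, and the index group
of an AH algebra is a direct limit of nilpotent groups.

Here we determine the index groups of simple separable unital
$C^*$-algebras: they are precisely the countable groups. The algebra can
be taken stably finite with $K_1=0$, so that the kernel of the map to
$K_1$ is arbitrary as well. More generally, every countable connected CW
complex $X$ has a map to the classifying space $BU(A)$ of such an
algebra which is bijective on $\pi_1$ and injective on all higher
homotopy groups (Theorem~\ref{T:main}). We make no claim about nuclearity
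of $A$, or about surjectivity on higher homotopy groups.

Our building blocks are $C^*$-versions of Bergman's universal rings
\cite{Be}. Up to Morita equivalence, they are algebras of separated
graphs in the sense of Ara and Goodearl \cite{AG}. We present modules
over them by linear pencils and attach to each pencil a point of a
certain polyhedron. This polyhedron is a variant of the state complexes
of \cite{AGh}, and it can be forced to lie over a given flag complex
(compare \cite{BH}). To get a simple algebra we insert
finite-dimensional representations into the connecting maps, as in
\cite{Go,Da}. The ideals are removed by new relations which are too
large to act on the module in question, so the polyhedron does not grow.

Linearization goes back to Higman \cite{Hi}, and our use of it is
modelled on Waldhausen's splitting arguments \cite{Wa}. The criterion
for left invertibility in Proposition~\ref{P:cert} is proved by the
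separation argument familiar from free real algebraic geometry and
robust control (see \cite{HMP,BGM}).

The text has four sections. The first one fixes notation and introduces
the algebras. In the second we carry out the construction and prove the
theorem, assuming two propositions. The third section develops the
theory of pencils, and in the fourth we use it to prove these two
propositions.

\section{Preliminaries}

\subsection{Unitary groups and bundles}

\begin{Emp} \label{E:unit}
{\bf Standard facts} (see \cite{Bl,Th}). (a) The unitary group $U(A)$ of
a unital $C^*$-algebra is a deformation retract of the group of
invertible elements. If $A$ is separable, then $\pi_0U(A)=U(A)/U_0(A)$
is countable.

(b) If $A$ is the limit of a sequence of unital homomorphisms
$A_n\to A_{n+1}$, then $\pi_mU(A)=\colim\pi_mU(A_n)$ for all $m\geq0$,
and $K_1(A)=\colim K_1(A_n)$.

(c) A full corner of a matrix algebra over a unital $C^*$-algebra has
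the same $K_1$ as the algebra itself.
\end{Emp}

\begin{Emp} \label{E:bundle}
{\bf Bundles of modules.} Let $\A$ be a unital $C^*$-algebra.

(a) By a {\em module} we mean a finitely generated projective Hilbert
right $\A$-module, and by an {\em isomorphism} an invertible module map.
A {\em bundle} $R$ over a compact space is the family of ranges of a
norm continuous family of projections in a matrix algebra over $\A$.
Bundles are locally trivial. Hence a path from $\xi$ to $\xi'$ defines a
homotopy class of isomorphisms $R(\xi)\to R(\xi')$, called the
{\em transport}. It depends only on the homotopy class of the path, and
can be computed from any trivialization along the path.

(b) A bundle $R$ over a connected pointed finite complex $(X,o)$ has a
pointed classifying map $\beta:X\to BU(A)$, where $A=\End R(o)$. The
image of $\pi_1(\beta)$ in $\pi_1BU(A)=\pi_0U(A)$ consists of transports
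along loops. A map $\alpha:S^m\to X$ has null-homotopic composition with
$\beta$ if and only if $\alpha^*R$ is trivial.

(c) If a module map $L$ is left invertible, we identify $\Coker L$ with
the range of $1-L(L^*L)^{-1}L^*$. Thus cokernels of a continuous family
of left invertible maps form a bundle.

(d) Let $T=(T_{ab})$ be a $2\times2$ block matrix with $T_{11}$
invertible. Then $T$ is (left) invertible if and only if its {\em Schur
complement} $T_{22}-T_{21}T_{11}^{-1}T_{12}$ is. In this case the
inclusion of the second block of rows identifies the two cokernels.
\end{Emp}

\subsection{Presentations}

\begin{Def} \label{D:pres}
A {\em presentation} consists of finite sets $I$ (of {\em generators})
and $J$ (of {\em relations}), and non-zero vectors $s(j),t(j)\in\NN^I$
for $j\in J$. We always require that there exists a {\em weight}, that
is, a vector $\omega\in\NN^I$ with positive entries such that
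$\omega\cdot s(j)=\omega\cdot t(j)$ for all $j$.
\end{Def}

\begin{Emp} \label{E:alg}
{\bf The algebra of a presentation.} (a) Given projections $p_i$,
$i\in I$, and $x\in\NN^I$, denote by $p(x)$ the diagonal matrix in which
$p_i$ appears $x_i$ times. Let $\A$ be the universal $C^*$-algebra
generated by mutually orthogonal projections $p_i$ and by the entries of
rectangular matrices $u_j$, $j\in J$, subject to
\[
u_j^*u_j=p(s(j)),\qquad u_ju_j^*=p(t(j)).
\]
Its unit is $\sum_ip_i$. We denote by $\A_0\subset\A$ the dense
$*$-subalgebra generated by the same elements.

(b) A unital representation of $\A$ is the same as a collection of
Hilbert spaces $H_i$ and unitaries $u_j:H(s(j))\to H(t(j))$, where
$H(x):=\bigoplus_iH_i^{x_i}$. In particular, there is a representation
with $\dim H_i=\omega_i$ for all $i$.

(c) For a finite-dimensional $I$-graded Hilbert space $M=\bigoplus M_i$,
we set $P(M):=\bigoplus_iM_i\otimes p_i\A$ and
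$\dim M:=(\dim M_i)\in\NN^I$. We write $P(x)$ for $P(M)$ with
$M_i=\CC^{x_i}$. Thus $u_j$ is a unitary $P(s(j))\to P(t(j))$.

(d) A module map induced by a graded linear map is called {\em scalar}.
Since the groups $GL_n(\CC)$ are connected, scalar isomorphisms
$P(\dim M)\to P(M)$ form a single homotopy class. We use this class
without further mention.

(e) A map $P(x)\to P(y)$ is called {\em algebraic} if its entries lie in
$\A_0$. Algebraic maps are dense, and each of them is a sum of
compositions of scalar maps and of the maps $u_j$, $u_j^*$.
\end{Emp}

The next lemma follows the argument of \cite{EL}.

\begin{Lem} \label{L:rfd}
The norm of a matrix over $\A$ is the supremum of its norms in
finite-dimensional representations of $\A$.
\end{Lem}

\begin{proof}
It suffices to consider an algebraic map $a:P(x)\to P(y)$. Fix a
representation $(H_i,u_j)$ and a vector $\zeta\in H(x)$, and write $a$
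as in \ref{E:alg} (e). The computation of $a\zeta$ involves finitely
many vectors. In particular, it uses only the restriction of $u_j$ to a
finite-dimensional subspace $W_j\subset H(s(j))$ and the inverse of this
restriction. Choose finite-dimensional subspaces $V_i\subset H_i$
containing the components of all these vectors and of all vectors in
$W_j$ and $u_jW_j$. For large $r$ we can embed each $V_i$ into a Hilbert
space $H'_i$ of dimension $r\omega_i$. Since $H'(s(j))$ and $H'(t(j))$
have equal dimensions, $u_j|_{W_j}$ extends to a unitary between them.
In the resulting representation $a\zeta$ has the same value as before.
\end{proof}

\begin{Emp} \label{E:states}
{\bf Elementary isomorphisms and states.} (a) For $d\in\NN^I$ and
$j\in J$, we call the homotopy class of
\[
1_{P(d)}\oplus u_j:P(d+s(j))\to P(d+t(j))
\]
and its inverse {\em elementary isomorphisms}. A composition of finitely
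many (possibly zero) elementary isomorphisms is called a {\em chain}.

(b) Let $\Om\subset\RR^I_{\geq0}$ be the set of all finite sums of
standard basis vectors and of points of the segments $[s(j),t(j)]$,
$j\in J$. We call elements of $\Om$ {\em states}, and such a sum a
{\em decomposition} of the state.

(c) Let $\Lambda\subset\RR^I$ be the real span of the vectors
$t(j)-s(j)$. For $x\in\NN^I$ we set $\Om_x:=\Om\cap(x+\Lambda)$.
\end{Emp}

\section{The realization theorem}

\subsection{Statement of results}

\begin{Thm} \label{T:main}
Let $X$ be a connected CW complex with countably many cells. There exist
a simple, separable, stably finite unital $C^*$-algebra $A$ with
$K_1(A)=0$ and a map $\beta:X\to BU(A)$ such that $\pi_1(\beta)$ is
bijective and $\pi_m(\beta)$ is injective for all $m\geq2$.
\end{Thm}

\begin{Cor} \label{C:main}
(a) A group is the index group of a simple separable unital
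$C^*$-algebra if and only if it is countable.

(b) Let $G$ be a countable group, and let $M_1,M_2,\ldots$ be countable
$G$-modules. There exists a simple, separable, stably finite unital
$C^*$-algebra $A$ such that $K_1(A)=0$, $U(A)/U_0(A)\cong G$, and each
$M_m$ embeds $G$-equivariantly into $\pi_mU(A)$.
\end{Cor}

\begin{proof}
For (b), apply the theorem to a countable model of the homotopy quotient
by $G$ of the weak product of the spaces $K(M_m,m+1)$. Assertion (a)
follows from (b) and \ref{E:unit} (a).
\end{proof}

The following proposition holds for every presentation. Its proof is
given in \ref{E:pfchain}.

\begin{Prop} \label{P:chain}
The homotopy class of every isomorphism $P(x)\to P(y)$ is a chain.
\end{Prop}

We record a consequence, which can also be read off from the computation
of $K$-theory in \cite{AG}.

\begin{Cor} \label{C:k1}
If the vectors $t(j)-s(j)$, $j\in J$, are linearly independent, then
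$K_1(\A)=0$.
\end{Cor}

\begin{proof}
An invertible matrix over $\A$ is an automorphism $w$ of some $P(x)$,
so its class is a chain, say of length $\ell$. By linear independence,
each $u_j$ occurs in this chain as many times as its inverse. Set
$y:=\ell\sum_j(s(j)+t(j))$. Then $w\oplus1_{P(y)}$ is a chain with the
same steps. Whatever the order of these steps, the module reached before
any two consecutive steps is large enough for them to act on disjoint
summands. Hence they can be interchanged without changing the class of
the composition. After reordering, all steps cancel, so
$w\oplus1_{P(y)}$ is homotopic to the identity.
\end{proof}

\subsection{The algebra of a graph}

\begin{Emp} \label{E:graph}
{\bf Notation.} Let $\Gm$ be a connected graph without loops, with
vertex set $V$ and a base vertex $o$. A {\em clique} is a non-empty
finite set of pairwise adjacent vertices. A set of vertices (possibly
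empty) is {\em independent} if no two of them are adjacent. The
{\em flag complex} $X_\Gm$ consists of all $\xi\in\RR^V_{\geq0}$ whose
support is a clique and such that $\sum_v\xi_v=1$. We regard vertices as
points of $X_\Gm$. In this subsection $\Gm$ is finite.
\end{Emp}

\begin{Emp} \label{E:main}
{\bf Main construction.} Let $k=(k_1,\ldots,k_n)$, $n\geq0$, be a list
of positive integers.

(a) Consider generators $z$, $c_S$, $a_v$, $g_l$, $b_l$, where $S$ runs
over independent sets, $v\in V$ and $1\leq l\leq n$. The same symbol
will denote a generator, the basis vector of $\NN^I$, and the projection
in $\A$. Put $e:=\sum_Sc_S$ and $q_v:=\sum_{S\ni v}c_S$. We take one
relation for each $v$ and one for each $l$:
\begin{align*}
s(v)&=q_v, & t(v)&=z+a_v,\\
s(l)&=(k_l+1)g_l, & t(l)&=e+g_1+\ldots+g_{l-1}+b_l.
\end{align*}

(b) This is a presentation. Indeed, give weight $2$ to each $c_S$,
weight $1$ to $z$, and weight $\omega\cdot q_v-1$ to $a_v$. Then,
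recursively, give weight $\omega\cdot(e+g_1+\ldots+g_{l-1})$ to $g_l$,
and $k_l$ times this weight to $b_l$. Denote the algebra by
$\A=\A(\Gm,k)$. Each of $a_v$, $b_l$ appears in one relation only, hence
$K_1(\A)=0$ by Corollary~\ref{C:k1}.

(c) Since $q_v$, $t(v)$ and $t(l)$ are sums of distinct generators, we
can view $u_v$ as a partial isometry in $\A$, and $u_l$ as a row over
$\A$. Set $\nu_v:=u_v^*z$. Then $\nu_v^*\nu_v=z$ and
$\nu_v\nu_v^*\leq q_v\leq e$. If $v$ and $v'$ are adjacent, then
$q_vq_{v'}=0$. Therefore for $\xi\in X_\Gm$ the element
$\nu(\xi):=\sum_v\sqrt{\xi_v}\,\nu_v$ satisfies $\nu(\xi)^*\nu(\xi)=z$.

(d) Put $g:=\sum_lk_lg_l\in\NN^I$. The modules
\[
R(\xi):=(e-\nu(\xi)\nu(\xi)^*)\A\oplus P(g)
\]
form a bundle over $X_\Gm$. We set $A(\Gm,k):=\End R(o)$, and denote by
$\beta_{\Gm,k}:X_\Gm\to BU(A(\Gm,k))$ the classifying map of $R$.

(e) For a clique $\sigma$, set
\[
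x_\sigma:=e-z+g+\sum_{v\in\sigma}(t(v)-s(v))
=\sum_{S\cap\sigma=\emptyset}c_S+\sum_{v\in\sigma}a_v+(|\sigma|-1)z+g,
\]
and put $x:=x_{\{o\}}$.
\end{Emp}

\begin{Lem} \label{L:states}
(a) Every $\dt\in\Om_x$ has the form
$\dt=e-z+g+\sum_vy_v(t(v)-s(v))$, where $y_v=\dt_{a_v}\in[0,1]$ and the
support of $y$ is a clique. In particular, the formula
$\pr(\dt):=y/\sum_vy_v$ defines a continuous map $\pr:\Om_x\to X_\Gm$.

(b) Every step of a chain starting at $P(x)$ is of the form
$1\oplus u_v:P(x_\sigma)\to P(x_{\sigma\cup\{v\}})$, where $\sigma$ and
$\sigma\cup\{v\}$ are cliques and $v\notin\sigma$, or is the inverse of
such a map.
\end{Lem}

\begin{proof}
(a) Since $\dt\in x+\Lambda$, we have
\[
\dt=e-z+g+\sum_vy_v(t(v)-s(v))+\sum_ly_l(t(l)-s(l)),
\]
where $y_v=\dt_{a_v}$ and $y_l=\dt_{b_l}$. Fix a decomposition of $\dt$.
We say that a term is {\em of type $v$} if it is $a_v$ or a point of
$[s(v),t(v)]$, and {\em of type $l$} if it is $b_l$ or a point of
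$[s(l),t(l)]$. If there are no terms of type $j$, then $y_j=0$.

Assume that there is a term of type $l$, and take the largest such $l$.
Then
\[
\dt_{g_l}+(k_l+1)\dt_{b_l}=k_l+\sum_{m>l}y_m=k_l.
\]
But the linear form on the left is non-negative on all terms, and equals
$k_l+1$ on terms of type $l$. This contradiction shows that there are no
terms of type $l$, so all $y_l$ vanish.

Now for every independent set $S$ we have
$\dt_{c_S}+\sum_{v\in S}\dt_{a_v}=1$. This form is non-negative on all
terms, and equals $1$ on terms of type $v\in S$. Taking $S=\{v\}$, we
get $y_v\leq1$. Taking for $S$ a pair of non-adjacent vertices, we get
that the support of $y$ does not contain such a pair. Finally, the
support is non-empty, because $\sum_vy_v-1=\dt_z\geq0$.

(b) The source and the target of each step lie in $\Om_x\cap\NN^I$, so
by (a) they have the form $x_\sigma$. A step which uses the relation $l$
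would give a decomposition with a term of type $l$, and this was
excluded above.
\end{proof}

\begin{Lem} \label{L:onto}
The map $\pi_1(\beta_{\Gm,k})$ is surjective.
\end{Lem}

\begin{proof}
Let $\tau$ be a clique. The unitaries $u_v$, $v\in\tau$, identify $e\A$
with
\[
P\Bigl(\sum_{S\cap\tau=\emptyset}c_S+\sum_{v\in\tau}a_v\Bigr)\oplus
(\CC^\tau\otimes z\A).
\]
If $\xi$ lies in the closed simplex spanned by $\tau$, then $\nu(\xi)$
becomes the scalar column $(\sqrt{\xi_v})_{v\in\tau}$. Thus over this
simplex $R$ is obtained by applying $P$ to a graded vector bundle of
dimension $x_\tau$. We get homotopy classes of isomorphisms
$\gamma_\tau(\xi):P(x_\tau)\to R(\xi)$, compatible with transport inside
the simplex.

Let $\tau=\sigma\cup\{v\}$, where $\sigma$ is a clique and
$v\notin\sigma$, and let $\xi$ lie in the simplex spanned by $\sigma$.
The identifications for $\sigma$ and $\tau$ differ only by applying
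$u_v$ to the summand $q_v\A$ of $R(\xi)$. Hence
$\gamma_\tau(\xi)^{-1}\gamma_\sigma(\xi)=1\oplus u_v$. In other words,
if we identify the fiber of $R$ at each barycenter with the
corresponding $P(x_\sigma)$, then $1\oplus u_v$ is the transport from
the barycenter of $\sigma$ to that of $\tau$.

By Proposition~\ref{P:chain}, the class of every automorphism of
$R(o)\cong P(x)$ is a chain. By Lemma~\ref{L:states} (b), it is
therefore the transport along a loop.
\end{proof}

The second proposition whose proof we postpone (until \ref{E:pfinj}) is
the following.

\begin{Prop} \label{P:inj}
Let $Z$ be a compact metric space, and let $\alpha:Z\to X_\Gm$ be a map
such that $\alpha^*R$ is isomorphic to the constant bundle $P(x)$. Then
$\alpha$ is null-homotopic.
\end{Prop}

\begin{Cor} \label{C:finite}
For all $\Gm$ and $k$, the map $\beta_{\Gm,k}$ is bijective on $\pi_1$
and injective on $\pi_m$ for $m\geq2$.
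\end{Cor}

\begin{proof}
Combine Lemma~\ref{L:onto} with Proposition~\ref{P:inj} for $Z=S^m$,
$m\geq1$, using \ref{E:bundle} (b). Note that a pointed map from a
sphere which is freely null-homotopic represents the trivial element.
\end{proof}

\subsection{The simple algebra}

\begin{Emp} \label{E:connect}
{\bf Connecting maps.} Let $\Gm$ be an induced subgraph of a finite
connected graph $\Gm'$ with the same base vertex, and let
$k'=(k_1,\ldots,k_n,k_{n+1})$. Write $\A'$, $R'$ and $A'$ for the objects
attached to $(\Gm',k')$.

(a) There is a homomorphism $\iota:\A\to\A'$ which sends $c_S$ to the
sum of all $c_{S'}$ with $S'\cap V=S$, and sends $z$, $a_v$, $g_l$,
$b_l$, $u_v$, $u_l$ to the elements with the same names. Indeed, this
rule preserves $e$ and each $q_v$, hence all relations. For
$\xi\in X_\Gm$ we have
\[
R'(\xi)=\iota_*R(\xi)\oplus(\CC^{k_{n+1}}\otimes g_{n+1}\A').
\]

(b) The projection $g_{n+1}$ is full in $\A'$. Indeed, by the last
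relation, the ideal it generates contains $e$, $b_{n+1}$ and all $g_l$.
By the other relations, it then contains $z$ and all $a_v$, $b_l$.
Consequently $A'$ is a full corner of a matrix algebra over $\A'$, and
the projection $1\otimes g_{n+1}\in A'$ is full in $A'$. In particular,
$K_1(A')=0$.

(c) Let $\Pi$ be a finite-dimensional representation of $\A$ in which
the projection defining $R(o)$ has rank $k_{n+1}$. It gives a unital
homomorphism $\pi:A(\Gm,k)\to M_{k_{n+1}}(\CC)$. We define a unital
homomorphism
\[
\varphi:A(\Gm,k)\to A',\qquad
\varphi(a):=\iota(a)\oplus(\pi(a)\otimes g_{n+1}).
\]
\end{Emp}

\begin{Lem} \label{L:commute}
If $k_{n+1}\geq\dim X_\Gm$, then $B\varphi\circ\beta_{\Gm,k}$ is pointed
homotopic to the restriction of $\beta_{\Gm',k'}$ to $X_\Gm$.
\end{Lem}

\begin{proof}
The first map classifies the bundle
$\iota_*R\oplus(F\otimes g_{n+1}\A')$, where $F$ is the vector bundle
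over $X_\Gm$ obtained from $R$ by applying $\Pi$. Since
$R(\xi)\oplus z\A\cong e\A\oplus P(g)$ continuously in $\xi$, the bundle
$F$ is stably trivial. Its rank is at least $\dim X_\Gm$, so it is
trivial. The trivialization can be chosen to be the given one at $o$,
and the assertion follows from \ref{E:connect} (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Replacing $X$ by the barycentric subdivision of a homotopy equivalent
countable simplicial complex, we may assume that $X=X_\Gm$ for a
countable connected graph $\Gm$. Write $\Gm$ as the union of finite
connected induced subgraphs $\Gm_0\subset\Gm_1\subset\ldots$ containing
$o$. Fix a bijection $n\mapsto(m(n),i(n))$ from $\NN$ to $\NN^2$ such
that $m(n)\leq n$ for all $n$.

We construct recursively integers $k_n$, algebras
$A_n:=A(\Gm_n,(k_1,\ldots,k_n))$, dense sequences $(f_{n,i})_i$ in
$A_n$, and homomorphisms $\varphi_n:A_n\to A_{n+1}$. Suppose that $A_n$
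is constructed, and let $f'_n\in A_n$ be the image of $f_{m(n),i(n)}$.
By Lemma~\ref{L:rfd}, there is a finite-dimensional representation
$\Pi_n$ of $\A(\Gm_n,(k_1,\ldots,k_n))$ whose associated homomorphism
$\pi_n:A_n\to M_{k_{n+1}}(\CC)$ satisfies
\begin{equation} \label{Eq:half}
\|\pi_n(f'_n)\|\geq\tfrac12\|f'_n\|.
\end{equation}
Adding to $\Pi_n$ copies of a representation of dimension $\omega$, we
can assume that $k_{n+1}\geq\max(1,\dim X_{\Gm_n})$. This defines
$k_{n+1}$ and $A_{n+1}$, and we take for $\varphi_n$ the map of
\ref{E:connect} (c). Let $A$ be the inductive limit. It is separable and
unital, and $K_1(A)=0$ by \ref{E:connect} (b).

To show that $A$ is simple, let $\psi$ be a non-zero unital homomorphism
from $A$ to a $C^*$-algebra. We use the same letter for its composition
with $A_{n+1}\to A$. Since $1\otimes g_{n+1}$ is full in $A_{n+1}$, the
map $\psi$ is non-zero, hence isometric, on
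$M_{k_{n+1}}(\CC)\otimes g_{n+1}$. Let $f\in A$ be the image of $f'_n$.
Compressing by $\psi(1\otimes g_{n+1})$ and using \eqref{Eq:half}, we get
\[
\|\psi(f)\|\geq\|\pi_n(f'_n)\|\geq\tfrac12\|f'_n\|\geq\tfrac12\|f\|.
\]
Such elements $f$ are dense in $A$, so $\psi$ is injective. Thus $A$ is
simple.

By Lemma~\ref{L:rfd}, each $A_n$ embeds into a product of matrix
algebras. Hence every left invertible square matrix over $A_n$ is
invertible. A left invertible square matrix over $A$ can be approximated
by images of left invertible matrices over the $A_n$, with uniformly
bounded left inverses. So it is invertible as well, and $A$ is stably
finite.

Finally, by Lemma~\ref{L:commute}, the compositions
$X_{\Gm_n}\to BU(A_n)\to BU(A)$ are compatible up to pointed homotopy.
By the homotopy extension property, there is a map $\beta:X\to BU(A)$
whose restrictions are pointed homotopic to these compositions. By
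\ref{E:unit} (b), the map $\pi_m(\beta)$ is the colimit of the maps
$\pi_m(X_{\Gm_n})\to\pi_mBU(A_n)$. It remains to apply
Corollary~\ref{C:finite}.
\end{proof}

\section{Pencils}

In this section we work with an arbitrary presentation.

\subsection{Definitions and basic properties}

\begin{Emp} \label{E:pencil}
{\bf Pencils.} (a) Let $Q$ and $M$ be finite-dimensional $I$-graded
Hilbert spaces, and let $N$ be a finite-dimensional $J$-graded one.
Define $I$-graded spaces $E^s$, $E^t$ and $E$ by
\[
E^s_i:=\bigoplus_jN_j\otimes\CC^{s(j)_i},\qquad
E^t_i:=\bigoplus_jN_j\otimes\CC^{t(j)_i},\qquad
E:=Q\oplus E^s\oplus E^t.
\]
We have a unitary $u_N:=\bigoplus_j1_{N_j}\otimes u_j:P(E^s)\to P(E^t)$
and a map
\[
\epsilon:P(Q)\oplus P(E^s)\to P(E),\qquad
\epsilon(m,m'):=(m,m',u_Nm').
\]

(b) A {\em pencil} is a graded linear map $\la:E\to M$. Its
{\em operator} is $L:=\la\epsilon$, and we often denote the pencil by
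$L$. Thus $L$ has scalar entries on $P(Q)$, whose summands we call
{\em constant columns}, and has the form $\la^s+\la^tu_N$ on $P(E^s)$.
A block matrix, each of whose columns has one of these two forms, is
again a pencil. In a {\em family} of pencils the spaces $Q$, $N$, $M$
are fixed, and $\la$ varies continuously.

(c) A pencil is {\em regular} (resp. {\em invertible}) if $L$ is left
invertible (resp. invertible). It is {\em standard of type $x$} if it is
obtained from an invertible pencil by adding zero rows $P(x)$.

(d) If a pencil is invertible, then
\begin{equation} \label{Eq:square}
\omega\cdot\Bigl(\dim M-\dim Q-\sum_j(\dim N_j)s(j)\Bigr)=0,
\end{equation}
because $L$ becomes a square matrix in a representation of dimension
$\omega$.
\end{Emp}

\begin{Def} \label{D:cert}
Let $h=(h_j)$ be a collection of Hermitian operators on the spaces
$N_j$. Denote by $\wh h$ the graded Hermitian operator on $E$ which is
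zero on $Q$, equals $\bigoplus h_j\otimes1$ on $E^s$, and equals
$-\bigoplus h_j\otimes1$ on $E^t$. We call $h$ a {\em certificate}
(resp. a {\em strong certificate}) for $\la$ if the form $\wh h$ (resp.
$\wh h-1$) is positive definite on $\Ker\la$.
\end{Def}

\begin{Emp} \label{E:finsler}
{\bf Remarks.} (a) A Hermitian form on $E$ is positive definite on
$\Ker\la$ if and only if it becomes positive definite on $E$ after
adding $c\la^*\la$ for a large $c$. Hence the set of pairs $(\la,h)$,
where $h$ is a (strong) certificate for $\la$, is open.

(b) For a fixed $\la$, the (strong) certificates form a convex set. A
large multiple of a certificate is a strong certificate.
\end{Emp}

\begin{Prop} \label{P:cert}
A pencil is regular if and only if it has a certificate.
\end{Prop}

\begin{proof}
Assume that there is a certificate. Then $c\la^*\la+\wh h\geq1$ for some
$h$ and $c>0$. Since $u_N$ is unitary and intertwines the actions of $h$
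on $P(E^s)$ and $P(E^t)$, we have $\epsilon^*\wh h\epsilon=0$. Hence
$cL^*L\geq\epsilon^*\epsilon\geq1$, so $L$ is left invertible.

Assume that there is no certificate, and put $W:=\Ker\la$. Then
$W\neq0$. The compressions of the operators $\wh h$ to $W$ form a real
subspace of the space of graded Hermitian operators on $W$, and this
subspace misses the open cone of positive definite operators. By the
Hahn--Banach theorem, there is a non-zero graded operator $\varrho\geq0$
on $E$, supported on $W$, such that $\tr(\varrho\wh h)=0$ for all $h$.

Put $H_i:=\ell^2$, and choose $\zeta_i\in W_i\otimes H_i$ such that
$\langle(b\otimes1)\zeta_i,\zeta_i\rangle=\tr(\varrho_ib)$ for all
operators $b$ on $E_i$. The vector $\zeta=(\zeta_i)\neq0$ has components
\[
m\in\bigoplus_iQ_i\otimes H_i,\qquad m'_j\in N_j\otimes H(s(j)),\qquad
m''_j\in N_j\otimes H(t(j)).
\]
The condition on $\varrho$ says that
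$\langle(h_j\otimes1)m'_j,m'_j\rangle=
\langle(h_j\otimes1)m''_j,m''_j\rangle$ for every $j$ and every
Hermitian $h_j$. In other words, the coordinates of $m'_j$ and of
$m''_j$ with respect to an orthonormal basis of $N_j$ have the same Gram
matrix. Both $H(s(j))$ and $H(t(j))$ are separable and
infinite-dimensional, so there is a unitary $u_j$ between them such that
$(1\otimes u_j)m'_j=m''_j$. In the representation $(H_i,u_j)$ we have
$\zeta=\epsilon(m,m')$. Hence $(m,m')\neq0$ and $L(m,m')=\la\zeta=0$, so
$L$ is not left invertible.
\end{proof}

\begin{Cor} \label{C:family}
A family of regular pencils over a compact metric space has a continuous
family of strong certificates. Any two such families are homotopic.
\end{Cor}

\begin{proof}
By Proposition~\ref{P:cert} and \ref{E:finsler}, constant strong
certificates exist locally. By convexity, they can be glued using a
partition of unity, and two choices are joined by the linear homotopy.
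\end{proof}

\subsection{The state of a pencil}

\begin{Emp} \label{E:delta}
{\bf Construction.} Let $\chi:\RR\to[0,1]$ be the continuous function
which equals $1$ on $(-\infty,-1]$, equals $0$ on $[1,\infty)$, and is
affine on $[-1,1]$. For a pencil $\la$ with a strong certificate $h$ we
set
\[
\dt(\la,h):=\dim M-\dim Q-\sum_j\sum_\mu
\bigl(\chi(\mu)s(j)+(1-\chi(\mu))t(j)\bigr)\in\RR^I,
\]
where $\mu$ runs over the eigenvalues of $h_j$ with multiplicities. This
vector depends continuously on $h$ and is additive in direct sums. Its
class modulo $\Lambda$ depends only on $Q$, $N$ and $M$.
\end{Emp}

\begin{Lem} \label{L:delta}
(a) We have $\dt(\la,h)\in\Om$.

(b) If $\la$ is standard of type $x$, then $\dt(\la,h)=x$ for every
strong certificate $h$.
\end{Lem}

\begin{proof}
(a) Let $E'$ be the spectral subspace of $\wh h$ for $(-\infty,1]$.
Since $h$ is strong, $\la$ is injective on $E'$. Hence
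$d:=\dim M-\dim E'$ lies in $\NN^I$. The space $E'$ contains $Q$. An
eigenvalue $\mu$ of $h_j$ contributes to $\dim E'$ the vector $s(j)$ if
$\mu<-1$, the vector $t(j)$ if $\mu>1$, and $s(j)+t(j)$ otherwise.
Therefore
\[
\dt(\la,h)=d+\sum_j\sum_{|\mu|\leq1}
\bigl((1-\chi(\mu))s(j)+\chi(\mu)t(j)\bigr)\in\Om.
\]

(b) Adding zero rows $P(x)$ does not change the certificates and adds
$x$ to $\dt$. So we may assume that $\la$ is invertible. Then
$\omega\cdot\dt=0$ by \eqref{Eq:square}, while $\dt\geq0$ by (a). Hence
$\dt=0$.
\end{proof}

\subsection{Generic certificates}

\begin{Lem} \label{L:scale}
Let $h$ be a certificate for $\la$, and write $E=E^{\leq0}\oplus E^{>0}$
for the spectral decomposition of $\wh h$. Let $D$ be a graded operator
on $E$ which commutes with $\wh h$, satisfies $0\leq D\leq1$, and is the
identity on $E^{\leq0}$. Then $h$ is a certificate for $\la D$.
\end{Lem}

\begin{proof}
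Let $0\neq\zeta\in\Ker(\la D)$. If $D\zeta=0$, then $\zeta\in E^{>0}$,
so $\langle\wh h\zeta,\zeta\rangle>0$. Otherwise, since
$\wh h(1-D^2)\geq0$ and $D\zeta\in\Ker\la$, we have
$\langle\wh h\zeta,\zeta\rangle\geq\langle\wh hD\zeta,D\zeta\rangle>0$.
\end{proof}

\begin{Emp} \label{E:theta}
{\bf Construction.} We call a certificate $h$ for $\la$ {\em generic} if
all $h_j$ are invertible. Generic certificates are dense among all
certificates. Fix one of them.

(a) The map $\la$ is injective on $E^{\leq0}$. We set
$d(\la,h):=\dim M-\dim E^{\leq0}\in\NN^I$.

(b) For $r\in[0,1]$, let $\la_r$ be equal to $\la$ on $E^{\leq0}$ and to
$r\la$ on $E^{>0}$. By Lemma~\ref{L:scale}, all $\la_r$ are regular.
Denote their operators by $L_r$.

(c) The composition of $\epsilon$ with the projection to $P(E^{\leq0})$
is an isomorphism. Indeed, it is the identity on $P(Q)$ and on the
columns which correspond to negative eigenvectors of $h_j$, and it is
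$u_j$ on the columns which correspond to positive ones. Therefore
$\Coker L_0=P(M/\la(E^{\leq0}))$. Transport from $r=0$ to $r=1$ now
gives a homotopy class of isomorphisms
\[
\theta(\la,h):P(d(\la,h))\to\Coker L.
\]
\end{Emp}

\begin{Emp} \label{E:thetarem}
{\bf Remarks.} (a) Along a path of pairs $(\la,h)$ with $h$ a generic
certificate, the vector $d$ is constant and the classes $\theta$ are
compatible with transport. Indeed, the pencils $\la_r$ form a regular
family over a square, and the transport along the side $r=0$ is scalar.

(b) If $\la$ is standard of type $x$, then $d(\la,h)=x$, and
$\theta(\la,h)$ is given by the inclusion of the zero rows. Indeed, for
the invertible part of $\la$ we have $\omega\cdot d=0$ by
\eqref{Eq:square}, so $d=0$. Hence this part has zero cokernel for all
$r$.
\end{Emp}

\begin{Lem} \label{L:wall}
Let $h$ be a certificate for $\la$ such that $\bigoplus_jh_j$ has a
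one-dimensional kernel, contained in $N_j$. Let $h^+$ (resp. $h^-$) be
the generic certificate obtained by replacing the zero eigenvalue by a
small positive (resp. negative) number. Then
$\theta(\la,h^-)^{-1}\theta(\la,h^+)$ is an elementary isomorphism.
\end{Lem}

\begin{proof}
The kernel gives subspaces $F^s\subset E^s$ and $F^t\subset E^t$ of
dimensions $s(j)$ and $t(j)$. Write
$E=E^-\oplus F^s\oplus F^t\oplus E^{>0}$, where $E^-$ is the sum of $Q$
and the negative subspace of $\wh h$. The map $\la$ is injective on
$E^{\leq0}=E^-\oplus F^s\oplus F^t$. Consider the pencils
\[
\la_{a,b,r}:=\la\circ(1\oplus a\oplus b\oplus r),\qquad
a,b,r\in[0,1],\quad \max(a,b)=1.
\]
They are regular by Lemma~\ref{L:scale}, applied to $h^+$ when $b=1$ and
to $h^-$ when $a=1$. The parameter space is contractible. The class
$\theta(\la,h^+)$ is the transport from $(0,1,0)$ to $(1,1,1)$, and
$\theta(\la,h^-)$ is the transport from $(1,0,0)$ to $(1,1,1)$. So we
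have to compute the transport from $(0,1,0)$ to $(1,0,0)$ along $r=0$.

Write $M=\la(E^-)\oplus\la(F^s)\oplus\la(F^t)\oplus C$. For $r=0$ the
operator is the direct sum of an isomorphism onto $P(\la(E^-))$, of zero
rows $P(C)$, and of the map
\[
P(s(j))\to P(s(j))\oplus P(t(j)),\qquad m\mapsto(am,bu_jm).
\]
The cokernel of the last map is trivialized by
$m\mapsto(bm,-au_jm)$. This is $(m,0)$ at $(a,b)=(0,1)$, and
$(0,-u_jm)$ at $(a,b)=(1,0)$. Hence the transport is
$1_{P(C)}\oplus(-u_j)$, which is homotopic to $1_{P(C)}\oplus u_j$.
\end{proof}

\begin{Cor} \label{C:path}
Consider a path of regular pencils from $\la$ to $\la'$, with transport
$\gamma$. Let $h$ and $h'$ be generic certificates for $\la$ and $\la'$.
Then $\theta(\la',h')^{-1}\gamma\,\theta(\la,h)$ is a chain.
\end{Cor}

\begin{proof}
Divide the path into finitely many pieces, on each of which there is a
constant generic certificate. By \ref{E:thetarem} (a), it is enough to
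treat the case of a constant path. We call generic certificates $h$,
$h'$ for $\la$ equivalent if $\theta(\la,h')^{-1}\theta(\la,h)$ is a
chain.

The certificates for $\la$ form a convex open set. The condition
$\dim\Ker(\bigoplus h_j)\geq2$ defines a real algebraic subset of
codimension at least two, so its complement $Y$ in the set of
certificates is connected. Since generic certificates are dense in $Y$,
it suffices to show that each $h\in Y$ has a neighborhood in which all
generic certificates are equivalent.

For generic $h$ this follows from \ref{E:thetarem} (a). If $h$ has a
one-dimensional kernel, then near $h$ the eigenvalue closest to zero is
a smooth function with non-zero differential. Hence the generic points
of a suitable neighborhood form two connected sets, containing $h^+$ and
$h^-$, respectively. Now use \ref{E:thetarem} (a) and
Lemma~\ref{L:wall}.
\end{proof}

\section{Complements}

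\subsection{Linearization}

\begin{Def}
A {\em realization} of a map $w:P(x)\to P(y)$ is a pencil
$T=(T_{ab})_{a,b=1,2}$ such that $T_{11}$ is invertible, the second
block column is constant with source $P(x)$, the second block row has
target $P(y)$, and the Schur complement of $T$ is $w$.
\end{Def}

\begin{Lem} \label{L:real}
Let $w=\sum_n\phi_nw_n$ be a finite sum, where $w_n:P(x)\to P(y)$ are
algebraic maps and $\phi_n$ are continuous functions on a space $Z$.
Then $w$ has a family of realizations over $Z$ in which $T_{11}$ is
constant.
\end{Lem}

\begin{proof}
If $T^n$ realizes $w_n$, then $w$ is realized by
$T_{11}=\bigoplus_nT^n_{11}$, the column $T_{12}=(\phi_nT^n_{12})_n$,
the row $T_{21}=(T^n_{21})_n$, and $T_{22}=\sum_n\phi_nT_{22}^n$. So by
\ref{E:alg} (e) it suffices to realize scalar maps, the maps $u_j$ and
$u_j^*$, and compositions. A scalar map is its own realization, with
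empty $T_{11}$. The maps $u_j$ and $u_j^*$ are realized by
\[
\begin{pmatrix}1&-1\\u_j&0\end{pmatrix}\quad\text{and}\quad
\begin{pmatrix}u_j&-1\\1&0\end{pmatrix},
\]
where the first column corresponds to $N_j=\CC$. Finally, if $T$ and
$T'$ realize composable maps $w$ and $w'$, then $w'w$ is realized by
\[
\left(\begin{array}{ccc|c}
T_{11}&0&0&T_{12}\\
T_{21}&-1&0&T_{22}\\
0&T'_{12}&T'_{11}&0\\ \hline
0&T'_{22}&T'_{21}&0
\end{array}\right).\qedhere
\]
\end{proof}

\begin{Emp} \label{E:homotopy}
{\bf The basic homotopy.} Let $L$ be a family of regular pencils with
target $P(M)$ over a compact metric space $Z$. Let $w:P(x)\to P(M)$ be a
continuous family of maps which induces isomorphisms $P(x)\to\Coker L$.
Equivalently, the block row $(L\ \ w)$ is invertible.

(a) The last condition is open. Hence after a small perturbation, made
with a partition of unity, we may assume that $w$ is as in
Lemma~\ref{L:real}. Let $T$ be a family of realizations of $w$, and
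consider the pencils
\[
L_{\kappa,\eta}:=\begin{pmatrix}
0&T_{11}&\eta T_{12}\\
L&\kappa T_{21}&\eta T_{22}\\
0&0&1-\eta
\end{pmatrix}.
\]
The last column is constant, and its lowest entry is a multiple of
$1_{P(x)}$. We let $(\kappa,\eta)$ move linearly from $(0,0)$ to
$(1,0)$, and then to $(1,1)$.

(b) Along this path the Schur complement of $T_{11}$ equals
\[
\begin{pmatrix}L&\eta w\\0&1-\eta\end{pmatrix}.
\]
For $\eta<1$ this is a triangular matrix with left invertible diagonal
entries. For $\eta=1$ it is an invertible map with zero rows $P(x)$
added. Thus all $L_{\kappa,\eta}$ are regular, and $L_{1,1}$ is standard
of type $x$. At the other end, $L_{0,0}$ is the direct sum of $L$ and of
the invertible pencil $T_{11}\oplus1$.
\end{Emp}

\begin{Lem} \label{L:null}
Let $L$ be a family of regular pencils over a compact metric space $Z$
whose cokernel bundle is isomorphic to the constant bundle $P(x)$. Let
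$h$ be a continuous family of strong certificates. Then $\dt(L,h)$ maps
$Z$ to $\Om_x$, and is homotopic in $\Om_x$ to the constant map $x$.
\end{Lem}

\begin{proof}
Form the family $L_{\kappa,\eta}$ of \ref{E:homotopy}, and choose strong
certificates for it by Corollary~\ref{C:family}. Applying $\dt$, we get
a homotopy with values in $\Om$, which stays in one coset of $\Lambda$.
By Lemma~\ref{L:delta} (b), it ends at the constant map $x$. By the
second assertion of Corollary~\ref{C:family}, its initial map is
homotopic to the one given by the direct sum of $h$ and a strong
certificate for $T_{11}\oplus1$. By additivity and Lemma~\ref{L:delta}
(b), the latter map is $\dt(L,h)$.
\end{proof}

\subsection{Proofs}

\begin{Emp} \label{E:pfchain}
{\bf Proof of Proposition~\ref{P:chain}.} Let $w:P(x)\to P(y)$ be an
isomorphism, which we may assume to be algebraic. Apply
\ref{E:homotopy} to $Z$ a point and to the pencil $L:0\to P(y)$ without
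columns. Then $L_{0,0}$ and $L_{1,1}$ are standard of types $y$ and $x$,
respectively. By Corollary~\ref{C:path} and \ref{E:thetarem} (b), the
transport $P(x)\to P(y)$ from $(1,1)$ to $(0,0)$ is a chain.

It remains to compute this transport. By \ref{E:bundle} (d), the
cokernel of $L_{\kappa,\eta}$ is identified with the cokernel of the
column $m\mapsto(\eta wm,(1-\eta)m)$. The latter is trivialized by
$m\mapsto((1-\eta)wm,-\eta m)$, which equals $(0,-m)$ at $\eta=1$ and
$(wm,0)$ at $\eta=0$. Hence the transport is the class of $-w$, and this
is the class of $w$. \qed
\end{Emp}

\begin{Emp} \label{E:pencilR}
{\bf A pencil for $R$.} We return to the notation of \ref{E:main}.

(a) Take $\dim Q=z$, $N_v=\CC$ for $v\in V$, $N_l=0$ for all $l$, and
$\dim M=e+g+\sum_v(z+a_v)$. For $\xi\in X_\Gm$, consider the pencil
\begin{gather*}
L_\xi:z\A\oplus\bigoplus_vq_v\A\to
e\A\oplus P(g)\oplus\bigoplus_v(z+a_v)\A,\\
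L_\xi(m,(m_v)):=\Bigl(\sum_vm_v,\ 0,\
(\sqrt{\xi_v}\,m-u_vm_v)_v\Bigr).
\end{gather*}
The block $\bigoplus_v(-u_v)$ is invertible, and its Schur complement is
$(\nu(\xi),0)$. Hence $L_\xi$ is regular, and the bundle of cokernels is
isomorphic to $R$.

(b) Choose a continuous family of strong certificates $h(\xi)$. Each
$h_v(\xi)$ is a real number, and by definition
\[
\dt(\xi):=\dt(L_\xi,h(\xi))
=e-z+g+\sum_v\chi(h_v(\xi))\,(t(v)-s(v))\in\Om_x.
\]
\end{Emp}

\begin{Lem} \label{L:id}
The composition $\pr\circ\,\dt:X_\Gm\to X_\Gm$ is homotopic to the
identity.
\end{Lem}

\begin{proof}
The component $E_z$ of $E$ is $\CC\oplus\CC^V$, where the first summand
lies in $Q$ and the second in $E^t$. The vector $(1,(\sqrt{\xi_v})_v)$
lies in $\Ker\la$, and the square of its norm is $2$. Since $h(\xi)$ is
a strong certificate, we get $-\sum_vh_v(\xi)\xi_v>2$. Hence there is a
vertex $v$ with $\xi_v>0$ and $h_v(\xi)<-1$, so that $\chi(h_v(\xi))=1$.

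Thus the supports of $\xi$ and of $\xi':=\pr(\dt(\xi))$ intersect, and
the formula $\xi''_v:=\xi_v\xi'_v/\sum_{v'}\xi_{v'}\xi'_{v'}$ defines a
continuous map $\xi\mapsto\xi''$ from $X_\Gm$ to itself. The support of
$\xi''$ is contained in that of $\xi$ and in that of $\xi'$. Therefore
this map is linearly homotopic both to the identity and to
$\pr\circ\,\dt$.
\end{proof}

\begin{Emp} \label{E:pfinj}
{\bf Proof of Proposition~\ref{P:inj}.} By \ref{E:pencilR} (a), the
family of pencils $L_{\alpha(\cdot)}$ over $Z$ has cokernel bundle
$\alpha^*R$, which is isomorphic to the constant bundle $P(x)$. By
Lemma~\ref{L:null}, the map $\dt\circ\alpha:Z\to\Om_x$ is
null-homotopic, hence so is $\pr\circ\,\dt\circ\alpha$. By
Lemma~\ref{L:id}, the last map is homotopic to $\alpha$. \qed
\end{Emp}

\end{document}
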